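\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\mg}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
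\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$2$-Neighbour-Transitive Codes with Arbitrary Blocks of Imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillespie, Hawtin and Praeger classified the $2$-neighbour-transitive codes of minimum distance at least $5$ in the Hamming graph $H(m,q)$ that extend a subspace $W$ with at most $q$ elements. Here $W$ may have any size. For $q\geq 3$, such a code is shown to be a ternary quadratic residue code, one of three codes of length $11$, or a union of cosets of a module of homogeneous functions on a projective space, a Hermitian unital or a Tits ovoid. The non-linear binary codes are described in the same way, and the possible lengths are determined in both cases. As a corollary, the classification of completely transitive codes with minimum distance at least $5$ is completed over all alphabets. Five such codes are ternary and none has $q\geq 4$.
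\end{abstract}

\section{Introduction}

The parameters of perfect codes over prime power alphabets have been known since 1973 \cite{Tie}, whereas Delsarte's wider class of completely regular codes is far from classified; see the survey \cite{BRZ}. This paper deals with two families of codes whose regularity is forced by a group.

A \emph{code} is a set $C$ of at least two vertices of the Hamming graph $H(m,q)$. We write $\delta$ for its minimum distance, $\rho$ for its covering radius, $C_i$ for the set of vertices at distance $i$ from $C$, and $\Aut(C)$ for its stabiliser in the automorphism group of the graph.

\begin{definition}
Let $X\leq\Aut(C)$. The code $C$ is \emph{$(X,2)$-neighbour-transitive} if $C$, $C_1$ and $C_2$ are $X$-orbits, and \emph{$X$-completely transitive} if $C,C_1,\ldots,C_\rho$ are all $X$-orbits. The group is omitted from these terms when $X=\Aut(C)$.
\end{definition}

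Let $K$ be the kernel of the action of $X$ on the set $M$ of entries. For $\delta\geq 5$, the results of \cite{EF,AAS} reduce the study of $(X,2)$-neighbour-transitive codes to the following situation (see Section~\ref{s:prelim}): $K\neq 1$, $q=p^d$ with $p$ prime, and $X$ consists of affine maps of the vertex set $V=\F_p^{dm}$. The translations in $X$ form the group $T_W$ of translations by a non-zero $\F_p$-subspace $W$. If $\zero\in C$ then $W$ is a block for the action of $X$ on $C$, and we call it the \emph{translation subcode}.

\begin{definition}[\cite{GHP}]
An $(X,2)$-neighbour-transitive code $C$ containing $\zero$ is an \emph{extension} of a non-zero subspace $W$ of $V$ if $T_W\leq X$ and $K$ stabilises $W$. It is \emph{non-trivial} if $C\neq W$.
\end{definition}

An extension of $W$ with $\delta\geq5$ has translation subcode $W$. Gillespie, Hawtin and Praeger \cite[Theorem~1.4]{GHP} proved that if also $|W|\leq q$, then $q=2$ and $C$ is the repetition code, the Hadamard code $\cH$ of length $12$, or its punctured code $\cP$. Hawtin and Praeger \cite{HP} then found the minimal binary linear $2$-neighbour-transitive codes. Bailey and Hawtin \cite{BH} used these to classify the binary completely transitive codes with $\delta\geq5$, except when the group on entries is affine, linear or symplectic. For $q\geq3$, the closest earlier result is Hawtin's \cite{Haw}: the group on the alphabet lies in $\mathrm{A}\Gamma\mathrm{L}_1(q)$. He also constructed examples in spaces of the following kind.

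\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
$\hat S$ & $\F$ & $M$ & $m$ & conditions\\
\hline
$\SL_n(r)$ & $\F_r$ & all points of $\mathrm{PG}_{n-1}(r)$ & $(r^n-1)/(r-1)$ & $n\geq2$\\
$\SU_3(r)$ & $\F_{r^2}$ & Hermitian unital & $r^3+1$ & $r$ even\\
$\Sz(r)$ & $\F_r$ & Tits ovoid & $r^2+1$ & $r=2^{2e+1}$\\
\hline
\end{tabular}
\caption{The geometries in Definition~\ref{d:V}. In each line $r$ is a power of $q$.}\label{t:geom}
\end{table}

\begin{definition}\label{d:V}
Take a line of Table~\ref{t:geom} and a surjective homomorphism $\chi:\F^\times\to\F_q^\times$. Let $\tilde M$ be the set of vectors spanning points of $M$, and put
\[
 V(\chi)=\{f:\tilde M\to\F_q\mid f(\lambda x)=\chi(\lambda)f(x)\text{ for all }\lambda\in\F^\times,\ x\in\tilde M\},
\]
regarded as the vertex set of $H(m,q)$. Let $Y$ be the group induced on $V(\chi)$ by $\hat S$. Let $\Lambda$ be the group of maps $f(x)\mapsto c\,f(xg^{-1})^\sigma$, where $c\in\F_q^\times$ and $g$ is a $\sigma$-semilinear map normalising $\hat S$.
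\end{definition}

Let $\cN_{16}$ be the Nordstrom--Robinson code, $\cN_{15}$ its punctured code, and $\cG$ the ternary $[11,6,5]$ Golay code. For a prime power $r\equiv11\pmod{12}$, the extended quadratic residue code $\cQ_r$ is either of the two (equivalent) eigenspaces over $\F_3$ of the skew Paley conference matrix of order $r+1$. Thus $\cQ_{11}$ is the extended Golay code. We write $\Fix_D(A)$ for the fixed space of a group $A$ on a module $D$, and $C/W$ for the set of cosets of $W$ in $C$.

\begin{theorem}\label{t:main}
Let $C$ be an $(X,2)$-neighbour-transitive code in $H(m,q)$ with $\delta\geq5$, $\zero\in C$ and $K\neq1$; for instance, an extension of a subspace of any dimension. Let $W$ be the translation subcode and $S$ the socle of the group induced by $X$ on $M$. Then, up to equivalence, one of the following holds.
\begin{enumerate}
\item $q\geq3$ and $V=V(\chi)$ as in Definition~\ref{d:V}. Here $Y\leq X_\zero$, the linear parts of the elements of $X$ lie in $\Lambda$, $W$ is an $\F_pY$-submodule, and $C/W\subseteq\Fix_{V/W}(Y)$. Moreover $|C|/|W|$ divides $(q-1)|\Out(S)|$, and $C=W$ if $K_\zero\neq1$.
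\item $q=3$ and $C=W=\cQ_r$.
\item $q=3$ and $C$ is $\cG$, $\cG^\perp$ or $\cG\setminus\cG^\perp$.
\item $q=2$ and $C$ is linear.
\item $q=2$ and $C$ is $\cP$, $\cH$, $\cN_{15}$ or the even weight subcode of $\cN_{15}$.
\item $q=2$, $S\leq X_\zero$ and $C/W\subseteq\Fix_{V/W}(S)$. Either $S=\Z_2^n$ with $n$ composite, or $S=\PSL_n(r)$ acting on points, with $r$ even and $\gcd(n,r-1)>1$.
\end{enumerate}
\end{theorem}

Each case occurs. The theorem does not enumerate the submodules $W$ in parts 1, 4 and 6. For $\GL_n(r)$ over $\F_r$ the submodule lattice is given by Bardoe and Sin \cite{BS}, and the minimal codes in part~4 are given in \cite{HP}. We do not determine the remaining lattices, and the next two results do not need them.

\begin{corollary}\label{c:lengths}
The following hold for codes with $\delta\geq5$.
\begin{enumerate}
\item For $q\geq3$, there is a $2$-neighbour-transitive code in $H(m,q)$ if and only if either $q$ is a prime power and $m=(r^n-1)/(r-1)\geq6$ for a power $r$ of $q$; or $q=3$ and $m=11$; or $q=3$ and $m-1$ is a prime power congruent to $11$ modulo $12$.
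\item There is a $2$-neighbour-transitive code in $H(m,2)$ not equivalent to a linear code if and only if $m\in\{11,12,15\}$, or $m=2^n$ with $n$ composite, or $m=(r^n-1)/(r-1)$ with $r$ a power of $2$ and $\gcd(n,r-1)>1$.
\item An extension of a subspace $W$ with $|W|\leq q^2$ is equivalent to the binary repetition code, $\cP$, $\cH$, or the $[q+1,2,q]$ Reed--Solomon code with $q\geq5$.
\item For every prime power $q=p^d$ there are infinitely many non-trivial extensions whose size is not a power of $p$.
\end{enumerate}
\end{corollary}

Let $\cU_n$ be the binary code on the points of $\mathrm{PG}_{n-1}(4)$ dual to the space of Hermitian forms $x\mapsto h(x,x)$. Its coset graph is the Hermitian forms graph \cite[Section~9.5]{BCN}.

\begin{corollary}\label{c:ct}
A code in $H(m,q)$ with $\delta\geq5$ is completely transitive if and only if it is equivalent to one of the following:
\begin{enumerate}
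\item a binary repetition code, $\cN_{16}$, or $\cU_n$ with $n\geq4$;
\item one of the thirteen binary codes in \cite[Table~2]{BH}, namely $\cP$, $\cH$, $\cN_{15}$ and ten codes of lengths $21$ to $24$ derived from the binary Golay code;
\item one of the ternary codes $\cQ_{11}$, $\cG$, $\cG^\perp$, $\cG\setminus\cG^\perp$, or the shortened $[10,5,5]$ code of $\cG$.
\end{enumerate}
\end{corollary}

Section~\ref{s:prelim} collects preliminary results. Theorem~\ref{t:main} is proved in Sections~\ref{s:nonbinary} and~\ref{s:binary}, and the corollaries in Sections~\ref{s:examples} and~\ref{s:ct}. The proofs depend on the classification of finite simple groups.

\section{Notation and preliminaries}\label{s:prelim}

Let $Q_i$ be the copy of the alphabet in entry $i$, and $Q_i^\times=Q_i\setminus\{0\}$. Subscripts on a group denote stabilisers and superscripts denote induced groups. An \emph{additive} code is an $\F_p$-subspace of $V=\bigoplus_iQ_i$, and $\Omega=\bigcup_iQ_i^\times$ is the set of vectors of weight $1$. Standard facts on codes are taken from \cite{MS}.

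\subsection{\texorpdfstring{}{}The translation subcode}

\begin{proposition}\label{p:known}
Let $C$ be a code with $\delta\geq5$ and $\zero\in C$, and let $X\leq\Aut(C)$ be transitive on $C$. Then $C$ is $(X,2)$-neighbour-transitive if and only if $X_\zero$ is transitive on the vertices of weight $1$ and on those of weight $2$ \cite[Proposition~2.5]{EF}. In that case:
\begin{enumerate}
\item if $K=1$ then $C$ is equivalent to the binary repetition code or to the even weight subcode $\cE$ of $\cP$, and $\cE$ is not completely transitive \cite[Theorem~1.1, Lemma~4.2]{EF};
\item if $K\neq1$ then $X_i^{Q_i}$ is an affine $2$-transitive group \cite[Proposition~2.7]{EF}, \cite[Theorem~1.1]{AAS}.
\end{enumerate}
\end{proposition}

Suppose part 2 holds. Transporting the affine structure of one $Q_i$ to the others by elements of $X_\zero$, we may assume $X\leq\AGL_d(p)\wr\mathrm{S}_m$. A minimal normal subgroup of $X$ inside $K$ induces a non-trivial, characteristically simple, normal subgroup of $X_i^{Q_i}$, which must be the translation group. Hence $W\neq0$. We fix the notation
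\[
 L=\text{the group of linear parts of }X,\quad H=X_\zero,\quad G=L^M,\quad S=\soc(G),
\]
and let $Z$ be the kernel of $L$ on $M$. Then $H\leq L\cong X/T_W$, $Z\cong K/T_W$ and $|C|=|W|\,|L:H|$. Call a subgroup of $\GL_d(p)\wr\mathrm{S}_m$ \emph{pair-transitive} if it is transitive on the vectors of weight $1$ and on those of weight $2$. The following holds for $L$, and also with $H$ in place of $L$.

\begin{hypothesis}\label{h}
$L$ is pair-transitive and preserves a non-zero additive code $W$ of minimum distance at least $5$.
\end{hypothesis}

We use two standard facts without comment. Taking fixed points of a $p'$-group is exact on $\F_p$-modules. If a linear group is transitive on non-zero vectors then, by Clifford's theorem, its non-trivial normal subgroups fix no non-zero vector and its abelian normal subgroups are cyclic.

\begin{lemma}\label{l:basic}
Assume Hypothesis~\ref{h}, and let $i,j\in M$ be distinct.
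\begin{enumerate}
\item $Z$ is semiregular on $\Omega$, so $|Z|$ divides $q-1$.
\item $L_{i,j}$ is transitive on $Q_i^\times$, and has one orbit, or two of equal size, on $Q_i^\times\times Q_j^\times$.
\item A normal subgroup of $L$ not contained in $Z$ is transitive on $\Omega$.
\item Let $P\leq L_i$ be a $p'$-group acting trivially on $Q_i$, and let $A\leq L_i$ normalise $P$. Then the $A$-module $Q_i$ is a section of the fixed space of $P$ on $\bigoplus_{k\neq i}Q_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 2 is \cite[Lemma~2.3]{GHP}, applied to $W$ and $T_W\rtimes L$. For part 1 we follow \cite[Lemma~3.1]{Haw}. Let $z\in Z$ fix $a\in Q_i^\times$, and let $b\in Q_j^\times$. Some minimum weight word $\alpha\in W$ has $\alpha_i=a$ and $\alpha_j=b$. Then $\alpha^z-\alpha$ has smaller weight, so is zero, and $z$ fixes $b$. Repeating the argument gives $z=1$.

For part 3, the weight $2$ vectors $a+b$ with $a,b\in\Omega$ in the same orbit of the normal subgroup form a non-empty $L$-invariant set. So they are all the weight $2$ vectors. For part 4, $W$ projects onto $Q_i$, hence so does $\Fix_W(P)$, and $W$ projects injectively to $\bigoplus_{k\neq i}Q_k$.
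\end{proof}

By part 1, $T_W$ is the unique Sylow $p$-subgroup of $K$. So if $C$ is an extension of $W'$ then $T_{W'}\leq T_W$, and $W'=W$ because $K$ stabilises $W'$. Part 2 of the next lemma extends an argument in \cite[Lemma~3.6]{GHP}.

\begin{lemma}\label{l:cosets}
Let $C$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item If $H\cap Z\neq1$ then $C=W$.
\item If $N\leq H$ is normal in $L$ then $C/W\subseteq\Fix_{V/W}(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $p'$-group $K/T_W$ acts on $V/W$ by affine maps, so it fixes a coset. If $1\neq z\in H\cap Z$ then $z-1$ is invertible, so the only such coset is $W$. As $K$ is normal in $X$, it follows that $X$ fixes $W$, and $C=W$. In part 2, $T_WN$ is normal in $X$ and fixes the coset $W$, so it fixes every coset in the $X$-orbit $C/W$.
\end{proof}

\begin{lemma}\label{l:elation}
Let $P\leq\GL_d(p)\wr\mathrm{S}_m$ be a $p$-group acting trivially on $Q_k$ for all $k$ in a subset $\Pi$ of $M$, and transitively on $M\setminus\Pi$. If $P$ preserves an additive code $D$ and acts non-trivially on it, then $D$ contains a $P$-fixed word with support $M\setminus\Pi$.
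\end{lemma}

\begin{proof}
The words of $D$ vanishing on $\Pi$ form a submodule containing $\alpha^g-\alpha$ for all $\alpha\in D$ and $g\in P$. It is non-zero, so it contains a non-zero $P$-fixed word.
\end{proof}

\subsection{Permutation groups}

The group $G$ is $2$-homogeneous. If it is not $2$-transitive then it is a subgroup of $\mathrm{A}\Gamma\mathrm{L}_1(m)$ of odd order and $m\equiv3\pmod4$ \cite{Kan}. If it is not affine then $S$ has one of three types \cite[Table~7.4]{Cam}:
\begin{itemize}
\item[(P)] $\PSL_n(r)$ with $n\geq3$, acting on points;
\item[(R)] $\PSL_2(r)$, $\PSU_3(r)$, $\Sz(r)$ or $\Ree(r)'$, of degree $r+1$, $r^3+1$, $r^2+1$ or $r^3+1$;
\item[(O)] $\alt_m$ ($m\geq6$), $\Sp_{2n}(2)$ ($n\geq3$), $\PSL_2(11)$ ($m=11$), $\alt_7$ ($m=15$), a Mathieu group, $\HS$ or $\Co_3$.
\end{itemize}
In these three types $G_i$ has a unique minimal normal subgroup, which is a non-central subgroup of $S_i$. In type (P) it is the group of elations with centre $i$. In type (R) it is the centre of the unipotent radical of $G_i$, and this radical is regular on $M\setminus\{i\}$. In type (O) it is simple, of index at most $2$ in $S_i$.

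\begin{proposition}\label{p:groups}
\leavevmode
\begin{enumerate}
\item \emph{(Hering; see \cite[Appendix~1]{Lie}.)} Let $\ell$ be prime and $A\leq\GL_n(\ell)$ be transitive on non-zero vectors. Then $A\leq\GaL_1(\ell^n)$; or $A$ has a normal subgroup $\SL_a(\ell^b)$ or $\Sp_a(\ell^b)$ with $n=ab$, $a\geq2$, or $G_2(2^b)'$ with $\ell^n=2^{6b}$; or $\ell^n=16$; or $\ell$ is odd and $-1\in A$.
\item \emph{(See \cite{LPS,Pra}.)} Let $H<G$ be $2$-homogeneous of degree $m\geq5$, with different socles and $\alt_m\not\leq G$. Then $(m,G,\soc(H))$ is in Table~\ref{t:incl}.
\item \emph{(Mortimer \cite{Mor}.)} The binary permutation module of an almost simple $2$-transitive group has no submodules other than $0$, $\langle\one\rangle$, $\langle\one\rangle^\perp$ and $V$ if $m\in\{11,12\}$, or if the socle is $\alt_m$, $\Sz(r)$, $\PSU_3(r)$ with $r$ even, $\PSL_2(r)$ with $r\not\equiv\pm1\pmod8$, or $\PSL_n(r)$ with $n\geq3$ and $r$ odd.
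\end{enumerate}
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
$m$ & $G$ & $\soc(H)$\\
\hline
$7$ & $\PSL_3(2)$ & $\Z_7$\\
$8$ & $\AGL_3(2)$ & $\PSL_2(7)$\\
$11$ & $\PSL_2(11)$, $\mg_{11}$ & $\Z_{11}$, $\PSL_2(11)$\\
$12$ & $\mg_{11}$, $\mg_{12}$ & $\PSL_2(11)$, $\mg_{11}$\\
$15$ & $\PSL_4(2)$ & $\alt_7$\\
$23$ & $\mg_{23}$ & $\Z_{23}$\\
$24$ & $\mg_{24}$ & $\PSL_2(23)$\\
$28$ & $\Sp_6(2)$ & $\PSU_3(3)$, $\Ree(3)'$\\
\hline
\end{tabular}
\caption{Inclusions of $2$-homogeneous groups. The last line is absent from \cite[Table~2]{GHP}; the proof of Lemma~\ref{l:socles} excludes it for every $W\neq0$.}\label{t:incl}
\end{table}

\section{Extensions over non-binary alphabets}\label{s:nonbinary}

In this section $q\geq3$, and the lemmas assume only Hypothesis~\ref{h}. The projection of $W$ to $Q_i\oplus Q_j$ contains $Q_i^\times\times Q_j^\times$, so it is onto. Hence $|W|\geq q^2$ and $m\geq6$. Group actions close to those below are classified in \cite{DGLPP,IM,Reid}, but we do not use those classifications.

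\begin{lemma}\label{l:affine}
The group $G$ is not affine.
\end{lemma}

\begin{proof}
Suppose that it is, with $m=\ell^n$ and $\ell$ prime, and let $N$ be the preimage of $S$ in $L$. Since $N_i=Z$, Lemma~\ref{l:basic} shows that $N$ is regular on $\Omega$. So $|Z|=q-1$ and $L=N\rtimes A$, where $A\cong G_i$ is the stabiliser of some $\omega\in\Omega$. The vectors $\omega+\omega^x$ with $x\in N\setminus Z$ lie in one $L$-orbit. This means that
\begin{equation}\label{e:orbit}
 N\setminus Z\text{ is a single orbit under conjugation by $A$ together with inversion.}
\end{equation}
Thus $(q-1)(m-1)\leq2|A|$, and all elements of $N\setminus Z$ have the same order, a power of $\ell$.

We first show that $Z$ is central in $N$ of order $\ell$ and that $N$ has exponent $\ell$. The Sylow subgroups of the fixed-point-free linear group $Z$ are cyclic or generalised quaternion. So if $P=\langle z\rangle\leq Z$ has prime order then $L=Z\,\mathrm{N}_L(P)$, by the Frattini argument. As $\Aut(P)$ is abelian and $S\leq G'$, we get $N\leq ZL'\leq Z\,\mathrm{C}_L(P)$. Hence some $x\in N\setminus Z$ commutes with $z$. Both $x$ and $xz$ are $\ell$-elements, so $|P|=\ell$. Thus $N$ is an $\ell$-group.

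If $N\setminus Z$ had no element of order $\ell$, then $N$ would be cyclic or generalised quaternion. This forces $m=\ell$ and $|A|\leq\ell-1$, contradicting $(q-1)(m-1)\leq2|A|$. So all elements of $N\setminus Z$ have order $\ell$. If $\ell=2$ then each of them inverts $Z$, and one is a product of two others, so $|Z|=2$. If $\ell$ is odd then $Z$ is cyclic, so it is centralised by $ZL'\geq N$, and $(xz)^\ell=1$ for all $z\in Z$ gives $|Z|=\ell$.

Suppose $N$ is non-abelian. Then $\ell$ is odd, and commutation is a non-degenerate alternating form on $N/Z$, preserved by $A$ up to scalars. So $n$ is even, $m\equiv1\pmod4$, and $A$ is transitive on the non-zero vectors of $N/Z$. By Proposition~\ref{p:groups}, some $t\in A$ acts as $-1$. Indeed, $\SL_a(\ell^b)$ preserves no such form for $a\geq3$, and a transitive subgroup of $\GaL_1(\ell^n)$ meets $\GL_1(\ell^n)$ in a group of order divisible by the even number $(\ell^n-1)/\gcd(n,\ell^n-1)$. Now $t$ is central in $A$ and centralises $Z=N'$. So $\{x\in N\mid x^t=x^{-1}\}$ is invariant under $A$ and inversion, and meets each coset of $Z$ exactly once. This contradicts \eqref{e:orbit}.

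So $N$ is abelian, and $Z$ acts on $V$ as $\F_q^\times$. Let $\Psi$ be the set of homomorphisms $N\to Z$ that are the identity on $Z$. Being induced from $Z$, the module $V$ is the direct sum of the non-isomorphic $1$-dimensional $\F_qN$-modules $\Fix_V(\ker\psi)$, $\psi\in\Psi$. So $W$ corresponds to a non-empty proper subset $\Psi_W$, whose kernels are permuted by $A$. By \eqref{e:orbit}, the number of $\psi\in\Psi_W$ with $\psi(xz^{-1})=1$ is independent of $x\in N\setminus Z$ and $z\in Z$. Now $\Psi$ is an affine space over $\F_\ell$ whose non-constant affine functions are the maps $\psi\mapsto\psi(x)$, $x\in N\setminus Z$. Each of these is equidistributed on $\Psi_W$, so all non-trivial Fourier coefficients of the indicator function of $\Psi_W$ vanish. That function is then constant, a contradiction.
\end{proof}

\begin{lemma}\label{l:Y}
The group $L$ has a quasisimple normal subgroup $Y$ with $Y^M=S$, and $V$ is the $\F_qY$-module induced from a surjective homomorphism $\chi:Y_i\to\F_q^\times$. Moreover $Z$ consists of scalars, $|Y\cap Z|$ divides $m$, and $G\neq\Ree(3)$.
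\end{lemma}

\begin{proof}
Let $R_i$ be the kernel of $L_i$ on $Q_i$. We claim that $R_i\neq1$. This is clear if $d=1$, since $G_i$ is non-abelian. Suppose $d\geq2$ and $R_i=1$. Then $L_{i,j}<\GL_d(p)$, and $(q-1)^2$ divides $2|L_{i,j}|$. A primitive prime divisor of $p^d-1$ is odd and divides $|\GL_d(p)|$ to the same power as $q-1$, so none exists. By Zsigmondy's theorem, $q=64$, or $d=2$ and $p\equiv3\pmod4$. In the second case $|\GL_2(p)|_2=2(q-1)_2$ and $8$ divides $q-1$, a contradiction. In the first, Proposition~\ref{p:groups} shows that no proper transitive subgroup of $\GL_6(2)$ has order divisible by $3^47^2$. This proves the claim.

As $R_i\cap Z=1$, the group $R_i$ centralises $Z$, so $\mathrm{C}_L(Z)^M\geq S$. Let $Y$ be the last term of the derived series of the preimage of $S$ in $\mathrm{C}_L(Z)$. It is quasisimple and normal in $L$, with cyclic centre $Y\cap Z$, and $Y_i$ is transitive on $Q_i^\times$ by Lemma~\ref{l:basic}. Let $E_i\leq R_i$ be a minimal normal subgroup of $L_i$. It maps isomorphically onto the minimal normal subgroup of $G_i$, so $E_i=[E_i,Y_i]\leq Y$.

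Suppose $G=\Ree(3)$. Then $q-1$ divides $2|G_{i,j}|=4$ and $|Y_i|=18$, so $q=3$ and $\langle-1\rangle L\cong\Z_2\times G$. Hence $L_{\{i,j\}}$ is an elementary abelian $2$-group. An element interchanging $i$ and $j$ fixes some but not all members of $Q_i^\times\times Q_j^\times$, which is impossible in a transitive abelian group.

Next we show that $Y_i/(R_i\cap Y)$ is cyclic modulo its centre, and so abelian. In type (O) this holds already for $Y_i/E_i$.

In type (P), suppose that the normal subgroup $E_i\cap L_j$ of $L_{i,j}$ acts non-trivially on $Q_j$. Then it fixes no non-zero vector of $Q_j$. So $p\nmid r$ and $E_i$ fixes no non-zero vector of $\bigoplus_{k\neq i}Q_k$, contrary to Lemma~\ref{l:basic}(4). Hence $E_j\cap L_i\leq R_i$ for all $j$. So the image of $R_i\cap Y$ contains every elation fixing $i$, and these generate a normal subgroup of $S_i$ with cyclic quotient.

In type (R), it suffices to show that the image of $R_i\cap Y$ contains the unipotent radical $\bar P$. It contains the centre of $\bar P$, and every chief factor of $G_i$ in $\bar P$ above the centre is non-cyclic. If the assertion fails, then $L_i^{Q_i}$ has a normal subgroup which is a central extension of such a factor by $Y\cap Z$. This extension is abelian: either $|Y\cap Z|$ is prime to $r$, or $Y=2.\Sz(8)$ and the irreducible factor $\Z_2^3$ has no non-zero invariant alternating form. But abelian normal subgroups of $L_i^{Q_i}$ are cyclic.

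Thus $Y_i^{Q_i}$ is abelian and transitive on $Q_i^\times$, so it is $\F_q^\times$, and $V$ is induced as stated. The linear maps that preserve each $Q_k$ and centralise $Y$ are exactly the scalars, so $Z\leq\F_q^\times$. Finally, the elements of the perfect group $Y$ have determinant $1$, so $|Y\cap Z|$ divides $m$.
\end{proof}

\begin{lemma}\label{l:sporadic}
In type \emph{(O)}, $q=3$ and $(Y,m)$ is $(\mg_{11},11)$ or $(2.\mg_{12},12)$.
\end{lemma}

\begin{proof}
Here $q-1$ divides $|Y_i:E_i|=|Y\cap Z|\,|S_i:\soc(S_i)|$. Suppose $Y\cap Z=1$. Then $q=3$, and $G=S$ is $\mg_{11}$ with $m=11$, $\Sp_{2n}(2)$, $\HS$ or $\Co_3$. In the last three cases, the signed permutation representation of $Y$ is the one on the equiangular lines of its two-graph \cite{Tay}. It preserves a symmetric matrix with off-diagonal entries $s_{ij}=\pm1$. Then $s_{ij}\alpha_i\alpha_j$ is a non-constant $L$-invariant function of a weight $2$ vector $\alpha$ with support $\{i,j\}$, a contradiction.

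Suppose $Y\cap Z\neq1$. Since $|Y\cap Z|$ divides $m$, and $\alt_{m-1}$ does not lift to $2.\alt_m$, the group $Y$ is $3.\alt_6$ ($m=6$), $3.\alt_7$ ($m=15$), $2.\Sp_6(2)$, $2.\mg_{22}$, $2.\HS$ or $2.\mg_{12}$. In the first two cases $q=4$ and $W$ is $\F_4$-linear. For $3.\alt_6$, determinants show that $3$ divides $\dim W$, while $\dim W\leq2$ by the Singleton bound. The faithful irreducible $2$-modular degrees of $3.\alt_7$ are $6$, $15$ and $24$ \cite{JLPW}, so there $V$ is irreducible, a contradiction.

In the other cases, lift $\chi$ to a complex character and induce it to $Y$. The result has degree $m$ and, by Mackey's formula, at most two irreducible constituents, all faithful. The two least faithful degrees are $8,48$ for $2.\Sp_6(2)$, $10,56$ for $2.\mg_{22}$, and $56,176$ for $2.\HS$, where the characters of degree $176$ are not real \cite{Atlas}. This excludes the first two groups and forces $q=5$ for $2.\HS$.

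In that case $L=YZ$. Lift an involution of $S$ interchanging $i$ and $j$ to $Y$. In suitable coordinates it acts on $Q_i\oplus Q_j$ as $(a,b)\mapsto(\pm b,a)$. The group $Y_{i,j}$ multiplies $a/b$ by a linear character of $S_{i,j}\cong\Aut(\alt_6)$, so by $\pm1$. As $-1$ is a square in $\F_5$, the quadratic character of $a/b$ is invariant under $L_{\{i,j\}}$, a contradiction.
\end{proof}

In types (P) and (R), $m$ is prime to $r$. So $Y$ is a quotient of $\SL_n(r)$, $\SU_3(r)$, $\Sz(r)$ or $\Ree(r)$.

\begin{lemma}\label{l:cross}
In types \emph{(P)} and \emph{(R)}, if $p\nmid r$ then $q=3$, $r\equiv11\pmod{12}$, $-1\in Y=\SL_2(r)$ and $W=\cQ_r$.
\end{lemma}

\begin{proof}
In type (P), the proof of Lemma~\ref{l:Y} shows that $\chi(g)$ depends only on the eigenvalue of $g$ on the point $i=\langle e_1\rangle$. Apply Lemma~\ref{l:basic}(4) with $P$ the unitriangular group fixing $i$ and $A$ the diagonal group. The $P$-orbits on $M\setminus\{i\}$ are represented by the points $\langle e_a\rangle$, $a\geq2$, so $Q_i\cong Q_{\langle e_a\rangle}$ as $A$-modules for some $a\geq2$. But, as $n\geq3$, some element of $A$ has $a$-th entry $1$ and first entry a generator of $\F_r^\times$. This is a contradiction.

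In type (R), apply Lemma~\ref{l:basic}(4) with $P$ the lift of the unipotent radical to $R_i$ and $A=L_{i,j}$. It gives an $A$-isomorphism $Q_i\to Q_j$, whose graph is an orbit of size $q-1$ on $Q_i^\times\times Q_j^\times$. So $q=3$ and $A$ has two orbits there, which are interchanged by every element interchanging $i$ and $j$. No such element $w$ is an involution, since an involution fixes $a+a^w$. Hence $Y\not\cong S$. It follows that $-1\in Y=\SL_2(r)$, that $\chi$ is the quadratic character, and that $r\equiv3\pmod4$.

Over $\overline{\F}_3$, each non-trivial character of $P$ occurs once in $V$, and $Y_i$ has two orbits on these characters. The group $P$ acts non-trivially on each $Y$-composition factor, because $-1$ does. So $W$ and $V/W$ are absolutely irreducible and non-isomorphic. The Paley matrix commutes with $Y$, so it preserves $W$ and acts on it as a scalar. Its square is $-r$. Therefore $r\equiv2\pmod3$, and $W$ is an eigenspace.
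\end{proof}

\begin{lemma}\label{l:defining}
In types \emph{(P)} and \emph{(R)}, if $p\mid r$ then $V=V(\chi)$, $Y$ and $\Lambda$ are as in Definition~\ref{d:V}, with $L\leq\Lambda$.
\end{lemma}

\begin{proof}
Suppose $Y=\Ree(r)$. The group $Y_{i,j}$ is inverted by an involution interchanging $i$ and $j$. In suitable coordinates this involution acts as $(a,b)\mapsto(b,a)$, and $t\in Y_{i,j}$ acts as $(a,b)\mapsto(\chi(t)a,\chi(t)^{-1}b)$. So $\F_q^\times Y$ has exactly two orbits on weight $2$ vectors, given by the quadratic character of $ab$. It is normal of odd index in $\F_q^\times L$, so $L$ cannot fuse these orbits, a contradiction.

In the other cases $\chi$ factors through the eigenvalue on the point $i$. So $V$ is the space of functions on $\tilde M$ that are homogeneous for some surjection $\F^\times\to\F_q^\times$, which we rename $\chi$. In particular $\F_q\subseteq\F$. Each $x\in L$ induces the same permutation of $M$ as some $y\in\Lambda$. Then $xy^{-1}$ centralises $Y$ modulo its centre, so centralises $Y$ and is a scalar. Thus $L\leq\Lambda$.

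It remains to check the conditions in the unitary case. Represent two points of the unital by vectors $x,y$ with Hermitian product in $\F_r^\times$. For $f$ supported on these points, the condition $f(x)/f(y)\in\chi(\F_r^\times)$ is independent of the choice and is $\Lambda$-invariant. Hence $\F_q^\times=\chi(\F_r^\times)=(\F_q^\times)^{r+1}$. So $q-1$ divides $r-1$ and is prime to $r+1$. That is, $r$ is a power of $q$, and $q$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q\geq3$]
The lemmas apply to both $L$ and $H$. They give three outcomes, which are distinguished by $(m,q)$.

Suppose $q=3$ and $12$ divides $m$. Then $-1\in H$, so $C=W$ by Lemma~\ref{l:cosets}. If $Y=2.\mg_{12}$ then $Y_i\cong\Z_2\times\mg_{11}$ has only one non-trivial linear character. So $Y$ is the monomial group of $\cQ_{11}$, and we may replace $L$ by its pair-transitive subgroup $\SL_2(11)$ (see Lemma~\ref{l:qr}). Lemma~\ref{l:cross} now gives part 2.

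Suppose $(m,q)=(11,3)$, so that $Y=\mg_{11}\leq H$. We may take an element of order $11$ in $Y$ to be the cyclic shift. The irreducible factors of $x^{11}-1$ over $\F_3$ have degrees $1,5,5$, so $W$ is $\cG$ or $\cG^\perp$. The shift fixes each coset in $C/W$, so $C\subseteq W+\langle\one\rangle=\cG$. Thus $C$ consists of one, two or three cosets of $\cG^\perp$ in $\cG$, and part 3 holds.

Otherwise Lemma~\ref{l:defining} applies, and $\soc(H^M)=S$ by Table~\ref{t:incl}. The quasisimple normal subgroup of $H$ then lies in $(YZ)'=Y$, so equals $Y$. Part 1 follows from Lemma~\ref{l:cosets}, since $|L:H|$ divides $|Z|\,|G:S|$.
\end{proof}

\section{Extensions of binary codes}\label{s:binary}

Now let $C$ be as in Theorem~\ref{t:main} with $q=2$. Then $K=T_W$ and $H\leq L=G$. Write $e_i$ for the vector with support $\{i\}$, and identify vectors with their supports.

\begin{lemma}\label{l:odd}
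Let $P\leq H$ have odd order. If $P$ is transitive on $M$ then it fixes at most two cosets of $W$. If its orbits are $\{i\}$ and $M\setminus\{i\}$, then it fixes only $W$ and $W+e_i$, and $\mathrm{N}_G(P)\leq H$.
\end{lemma}

\begin{proof}
Each fixed coset contains a fixed vector, which proves the first statement. For the second, sum the $P$-images of a word $\alpha\in W$ with $\alpha_i=1$. The result is $e_i$ or $\one$, so $\one\in W$, and the fixed cosets are as stated. Thus $W$ is the only fixed point of $P$ on $C/W$. The group $G\cong X/T_W$ acts on $C/W$ with stabiliser $H$, so $\mathrm{N}_G(P)\leq H$.
\end{proof}

\begin{lemma}\label{l:socles}
If $|W|>2$ and $\soc(H)\neq S$, then $H=\alt_7$ and $C$ is equivalent to $\cN_{15}$ or its even weight subcode.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:groups}, $(G,H)$ is in Table~\ref{t:incl} with $m\neq11,12$. If $m\leq8$ then $|C|=8|W|\geq32$, contrary to the Singleton bound. If $m=23$ or $24$ then an element of order $23$ acts non-trivially on $W$, so $|C|\geq40320\cdot2^{11}>2^m$. If $m=28$ then Lemma~\ref{l:odd} applies to a Sylow $3$-subgroup $P$ of $H$, of order $27$. But $81$ divides $|G|$, and hence $|\mathrm{N}_G(P)|$, a contradiction.

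So $m=15$ and $|C|=8|W|$. By Lemma~\ref{l:elation}, $W$ contains the simplex code, and $|W|\leq32$ by the sphere-packing bound. Every code of length $15$ with $256$ words and $\delta\geq5$ is equivalent to $\cN_{15}$ \cite{Sno}. This settles the case $|W|=32$.

If $|W|=16$, the parity of the weight of $\zero^x$ defines a homomorphism from the simple group $X/T_W$ to $\Z_2$, so $C$ is even. A word of weight $12$ or $14$ would be within distance $4$ of another word in its $H$-orbit. So all distances in $C$ are at most $10$. Then $C\cup(C+\one)$ has $256$ words and minimum distance at least $5$, and $C$ is its even weight subcode.
\end{proof}

\begin{lemma}\label{l:rm}
If $S=\Z_2^n$ then every $G$-submodule $D$ of $V$ not contained in $\langle\one\rangle$ contains all affine functions on $M$.
\end{lemma}

\begin{proof}
The $2$-group $S$ fixes a non-zero vector of $D$, so $\one\in D$. It also fixes a non-zero vector of $D/\langle\one\rangle$, so $D$ contains a non-constant affine function. These form one $G$-orbit.
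\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} for $q=2$]
Assume that $C$ is not linear, so that $|C/W|=|G:H|\geq3$. If $|W|=2$ then $C$ is $\cP$ or $\cH$, by \cite[Theorem~1.4]{GHP}. So let $|W|>2$. By Lemmas~\ref{l:socles} and~\ref{l:cosets} we may assume that $S\leq H$ and $C/W\subseteq\Fix_{V/W}(S)$.

Thus $S$ contains no subgroup $P$ as in Lemma~\ref{l:odd}. This excludes affine groups of odd degree, type (R) with $r$ odd and $G\neq\Ree(3)$, and, using a Singer cycle, $\PSL_n(r)$ with $r$ even and $\gcd(n,r-1)=1$. If $G=\Ree(3)$ then $H=G$, and in type (O) we have $|G:S|\leq2$. By Proposition~\ref{p:groups}(3), it only remains to exclude $S=\Z_2^n$ with $n$ prime.

In that case $n\geq5$, by Lemma~\ref{l:rm}. Each of $H_i$ and $G_i$ is $\GL_n(2)$ or a subgroup of $\GaL_1(2^n)$. Since $n\nmid2^n-1$, the group $H_i$ contains a Singer cycle $P$. As $\mathrm{N}_G(P)\leq H\neq G$, we have $G_i=\GL_n(2)$. The composition factors of $V$ are then exterior powers of the natural module, and these have zero first cohomology for $n\geq5$ \cite{Bell}. So the affine action of $X/T_WS\cong\GL_n(2)$ on $\Fix_{V/W}(S)$ has a fixed point. By Lemma~\ref{l:odd} this point is $W$, since $S$ does not fix $W+e_i$. Hence $C=W$, a contradiction.
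\end{proof}

\section{Examples and lengths}\label{s:examples}

The codes $\cP$, $\cH$, $\cN_{15}$ and $\cN_{16}$ are completely transitive \cite{GP1,GP2}. The even weight subcode of $\cN_{15}$ is a block of imprimitivity, so it is $2$-neighbour-transitive \cite[Lemma~3.1]{GHP}.

\begin{lemma}\label{l:qr}
The code $\cQ_r$ has $\delta\geq6$ and admits the pair-transitive group $\SL_2(r)$. The codes $\cG$, $\cG^\perp$ and $\cG\setminus\cG^\perp$ are completely transitive.
\end{lemma}

\begin{proof}
An element of $\SL_2(r)$ interchanging two points acts on their entries as $(a,b)\mapsto\pm(b,-a)$, so the group is pair-transitive. The two eigenspaces of the skew Paley matrix are complementary and self-orthogonal. So they have dimension $m/2$ and all weights are divisible by $3$. A word of weight $3$ would put every vector of weight $2$ within distance $1$ of the code. Then $\rho=1$ and $3^{m/2}\leq2m+1$, which is false.

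The group $\mg_{11}$ preserving $\cG$ has rank $3$ on the $22$ vectors of $\Omega$ \cite{Atlas}, so it is pair-transitive. It acts trivially on $\cG/\cG^\perp$. Each vertex is uniquely $g+\epsilon$ with $g\in\cG$ and $\epsilon$ of weight at most $2$. So $T_{\cG^\perp}\rtimes(\langle-1\rangle\times\mg_{11})$ has six orbits, given by the weight of $\epsilon$ and by whether $g\in\cG^\perp$. Both $\cG^\perp$ and $\cG\setminus\cG^\perp$ have covering radius at least $5$, so they are completely transitive. Adjoining $T_{\cG}$ gives the result for $\cG$.
\end{proof}

The next construction uses the $1$-dimensional composition factors that appear in \cite{BS}.

\begin{lemma}\label{l:construction}
Let $r=p^e$ and $n\geq3$. Let $J$ be a non-empty proper subset of $\{0,\ldots,e-1\}$ with $p^{n(e-|J|)}>4(r-1)$, and put $\kappa=(p-1)\sum_{j\in J}p^j$. Suppose that $\chi:\lambda\mapsto\lambda^{n\kappa}$ maps $\F_r^\times$ onto $\F_q^\times$ for a subfield $\F_q$, where $q=2$ is allowed. Then for each $A\leq\F_r^\times$ there is a $2$-neighbour-transitive code in $V(\chi)$ with $\delta\geq5$ that is a union of exactly $|A^\kappa|$ cosets of an additive code.
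\end{lemma}

\begin{proof}
By the degree of a function on $\F_r^n$ we mean its degree as a reduced polynomial in $ne$ coordinates over $\F_p$. Extend the members of $V(\chi)$ by $f(0)=0$. The function $\Delta=(x_1\cdots x_n)^\kappa$ has degree $D=n|J|(p-1)$. We claim that
\[
 \deg\bigl(\Delta(xg)-\det(g)^\kappa\Delta(x)\bigr)<D\qquad\text{for all }g\in\GL_n(r).
\]
It suffices to check generators, and the claim is clear for diagonal and permutation matrices. Substitute $x_1+x_2$ for $x_1$ and expand each factor $(x_1^{p^j}+x_2^{p^j})^{p-1}$. Every term is a product of $D$ additive functions. Every term other than $\Delta$ has $p$ equal factors $x_2^{p^j}$, whose product is again additive. This proves the claim.

Let $W$ consist of the members of $V(\chi)$ of degree less than $D$, and put $f_c=\Tr_{\F_r/\F_q}(c\Delta)\in V(\chi)$. By the claim, $\{c\mid f_c\in W\}$ is a vector space over the field generated by the $\kappa$-th powers. It is not all of $\F_r$, because $\Delta$ is an $\F_r$-linear combination of the $f_c$. Choose $c$ outside it. Then $C=\bigcup_{\mu\in A}(W+f_{c\mu^\kappa})$ consists of $|A^\kappa|$ cosets.

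This set is an orbit of the group $X$ generated by $T_W$ and the matrices with determinant in $A$. The linear part of the stabiliser of $f_c$ contains the image of $\SL_n(r)$, which is pair-transitive since $n\geq3$. Also $W\neq0$, since $\SL_n(r)$ does not fix $f_c$. By the Reed--Muller bound, a non-zero function of degree at most $D$ is non-zero on at least $p^{n(e-|J|)}$ vectors. So $\delta\geq5$, and Proposition~\ref{p:known} applies to a translate of $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lengths}]
In parts 1 and 2, necessity follows from Proposition~\ref{p:known}, Theorem~\ref{t:main} and the bound $m\geq6$ in Section~\ref{s:nonbinary}.

1. Lemma~\ref{l:qr} gives the additional ternary lengths. For the others, let $W$ be the space of $\F_q$-valued functions on $\F_r^n$ given by forms of degree $D=(r-1)/(q-1)$. It contains $x_1^D$ and admits the pair-transitive group $\GL_n(r)$. A word that is non-zero at a point is non-zero at $r-D$ or more further points of each line through it. So $\delta\geq1+(r-D)(m-1)/r$, which is at least $5$ when $m\geq6$.

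2. Lengths $11$, $12$, $15$ and $16$ were noted above, and length $21$ occurs in \cite[Table~2]{BH}. Let $n=ab\geq6$ with $a,b\geq2$, and put $M=\F_{2^b}^a$. Let $W$ be the space of Boolean functions of degree less than $a$, and let $C$ be the union of the $2^b-1$ cosets $W+\Tr(cx_1\cdots x_a)$, $c\neq0$. By the claim in the last proof, $C$ is an orbit of $T_W\rtimes\AGL_a(2^b)$, and the $2$-transitive group $\mathrm{ASL}_a(2^b)$ fixes each coset. Also $\delta\geq2^{n-a}\geq8$.

Now let $r=2^e$ and $g=\gcd(n,r-1)>1$, with $(n,r)\neq(3,4)$. One of $(r-1)/g$ and $r-1-(r-1)/g$ has at most $e/2$ non-zero binary digits; call it $\kappa$. As $r^{n/2}>4(r-1)$, Lemma~\ref{l:construction} applies with $q=2$ and $A=\F_r^\times$. The code has size divisible by the odd number $g$.

3. Suppose $W$ is not the binary repetition code, since otherwise \cite[Theorem~1.4]{GHP} applies. Then $W$ projects onto each $Q_i\oplus Q_j$. So $|W|=q^2$ and each non-zero word has at most one zero entry, whence $m\leq q+1$. Theorem~\ref{t:main} gives $\hat S=\SL_2(q)$, with $q\geq5$ and $\chi$ bijective. By Lemma~\ref{l:elation}, $W$ contains $\chi\circ\phi$ for one non-zero linear form $\phi$, and so for all of them, where $\chi(0)=0$. Hence $W$ is equivalent to the code of linear forms. Finally $(q-1)^2$ divides $2|H_{i,j}|$ but not $2|G_{i,j}|$, a divisor of $2d(q-1)$. So $H\cap Z\neq1$ and $C=W$.

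4. For $q=2$ use part 2. For $q\geq3$, apply Lemma~\ref{l:construction} with $r=q^{3(p-1)}$, $J=\{0\}$, and any large $n$ congruent to $(r-1)/((q-1)(p-1))$ modulo $r-1$. Take $A$ of prime order $\ell$, where $\ell$ divides $q^3-1$ but not $q-1$. Scalar matrices with determinant in $A$ act trivially on $V(\chi)$, so $K=T_W$. A translate of $C$ is therefore an extension of $W$ of size $\ell|W|$.
\end{proof}

\begin{remark}
Two earlier statements need adjustment; neither is used here. For $q\geq3$, the affine group in line 2 of \cite[Table~1]{Haw} preserves the set of weight $2$ vectors with equal non-zero entries, so it is not pair-transitive, in agreement with Lemma~\ref{l:affine}. Also, for the code $\cG\setminus\cG^\perp$ and the group in Lemma~\ref{l:qr}, $K$ is transitive on the code but $T_W$ is not. So $K$ need not stabilise $W$, contrary to \cite[Proposition~3.5]{HP}.
\end{remark}

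\section{Completely transitive codes}\label{s:ct}

Let $C$ be completely transitive with $\delta\geq5$, $\zero\in C$, $X=\Aut(C)$ and $K\neq1$. As in \cite{BH}, we compare $C$ with a large submodule $U$ containing it. The \emph{coset graph} of $U$ has vertex set $V/U$, two cosets being adjacent when they differ by a vector of weight $1$. The next lemma is an analogue of Smith's theorem on imprimitive distance-transitive graphs (see \cite[Section~4.2]{BCN}).

\begin{lemma}\label{l:super}
Let $U$ be an $L$-invariant additive code containing $C$, with minimum distance $\delta_U\geq3$, and put $t=|U|/|C|$. Then $U$ is $(T_U\rtimes L)$-completely transitive. If $U\neq C$ then $U=C\cup C_\rho$, and $U$ has covering radius $\lfloor\rho/2\rfloor$. Moreover:
\begin{enumerate}
\item if $\delta_U=3$ then $\rho=3$ and $2t=2+(m-1)(q-1)$;
\item if $\delta_U=4$ then $\rho=4$, and the coset graph of $U$ is strongly regular with valency $m(q-1)$, $\lambda=q-2$ and $\mu=2t$.
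\end{enumerate}
\end{lemma}

\begin{proof}
We have $X\leq T_U\rtimes L$. A vertex of $U_i$ can be translated by $U$ to a vertex of $U_i$ of weight $i$, which lies in the $X$-orbit $C_i$. So $U$ is completely transitive.

Let $U\neq C$. Then $U$ is a union of sets $C_s$. Suppose $C_s\subseteq U$ with $0<s<\rho$. A vertex of $C_{s+1}$ has at least $s+1\geq2$ neighbours in $C_s$, contradicting $\delta_U\geq3$. Hence $U=C\cup C_\rho$, and $U_i=C_i\cup C_{\rho-i}$ for $i\leq\rho/2$.

If $\delta_U\leq4$ then a minimum weight word of $U$ lies in $C_\rho$, so $\rho=\delta_U$. Put $k=m(q-1)$ and $b=(m-1)(q-1)$, so that $|C_1|=k|C|$ and $|C_2|=kb|C|/2$. If $\rho=3$ then $k|U|=|C_1|+|C_2|$. If $\rho=4$ then $kb|U|/\mu=|U_2|=|C_2|$. These give the stated values.
\end{proof}

Van Bon's theorem \cite{vB}, which concludes work of several authors, lists the graphs of valency and diameter at least $3$ with a primitive affine distance-transitive group. They are among the following: Hamming graphs; halved, folded and folded halved cubes; bilinear, alternating and Hermitian forms graphs; affine $E_6$ graphs; the coset graph of $\cQ_{11}$; and the coset graphs of the binary Golay codes of lengths $22$ and $23$, with their distance-$2$ graphs. Those with intersection number $c_2=2$ are the Hamming graphs, the folded cubes, the Hermitian forms graphs over $\F_4$ and the three Golay coset graphs \cite{BCN}.

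\begin{lemma}\label{l:vb}
In Lemma~\ref{l:super}, suppose that $|U|>2$, $\delta_U\geq5$ and $L$ is irreducible on $V/U$. Then either $q=3$ and $m\in\{11,12\}$, or $q=2$ and $m$ is $22$, $23$ or $(4^a-1)/3$ for some $a$.
\end{lemma}

\begin{proof}
The group $(V/U)\rtimes L$ acts primitively and distance-transitively on the coset graph, which has valency $m(q-1)$, $a_1=q-2$ and $c_2=2$. If the diameter is $2$ then $U$ is perfect, and $(m,q)=(11,3)$ \cite{Tie}. Otherwise compare the valency and $a_1$ with those in van Bon's list. A Hamming graph would give $|U|=1$ and a folded cube $|U|=2$. The other graphs give the stated values.
\end{proof}

\begin{lemma}\label{l:ctq}
If $q\geq3$ then $C$ is as in Corollary~\ref{c:ct}(3).
\end{lemma}

\begin{proof}
If $C=\cQ_r$ then $V/C$ is irreducible, so $r=11$ by Lemma~\ref{l:vb}. It remains to treat Theorem~\ref{t:main}(1), where $m\equiv1\pmod q$. Let $U$ be a maximal $L$-submodule containing $W$. Since $Y_i$ acts non-trivially on $Q_i$, we have $[V,Y]=V$. So $Y$ fixes no non-zero vector of the irreducible module $V/U$, and $C\subseteq U$. A word of weight $1$ or $2$ generates $V$, so $\delta_U\geq3$. Lemma~\ref{l:vb} gives $\delta_U\leq4$. By Lemma~\ref{l:super}, $2t$ is an integer greater than $2$, and it divides $2|U|$, which is twice a power of $p$. If $\delta_U=3$ then $2t\equiv2\pmod q$, which is impossible. Hence $\delta_U=4$.

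Let $\Pi$ be a hyperplane in the first line of Table~\ref{t:geom}, and a single point in the others. Put $h=|\Pi|$, so that $m=1+hs$, where $s\in\{r,r^3,r^2\}$ is a power of $q$. Apply Lemma~\ref{l:elation} to the annihilator of $U$ in $V^*$, taking for $P$ the elations with axis $\Pi$ or the unipotent radical. We obtain a word of weight $m-h$. So the coset graph has the eigenvalue $\theta=m(q-1)-q(m-h)$, with $\theta+1=-h(s-q)$. The eigenvalue equation of a strongly regular graph reads
\[
 \mu(\theta+1)=(m-1)(q-1)+(\theta+1)(q-1-\theta).
\]
Hence $s\neq q$, and $s-q$ divides $s(q-1)$, so it divides $q(q-1)$. Therefore $s=q^2$ and $2t=\mu=hq(q-1)$. As $h(q-1)$ is prime to $p$, we get $q=3$, $h=1$, $m=10$ and $t=3$.

Now $|V/U|=1+20+60$, so $|C|=3^5$. Since $|C|/|W|$ divides $2|\Out(\PSL_2(9))|=8$, the code $C=W$ is linear. For $v\in U\setminus C$, the words $(c+av,a)$ with $c\in C$ and $a\in\F_3$ form an $[11,6,5]$ code. This is $\cG$, and $C$ is its shortened code.
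\end{proof}

In the next three lemmas $q=2$, $|W|>2$ and $S\leq H$.

\begin{lemma}\label{l:ctaff}
If $S$ is abelian then $C$ is equivalent to $\cN_{16}$.
\end{lemma}

\begin{proof}
Suppose $m=\ell^e$ with $\ell$ an odd prime. Then $C=W$ by Theorem~\ref{t:main}. The even weight subcode of $W$ corresponds to a non-empty proper set of non-trivial characters of $S$, invariant under $G$ and under squaring. So $G$ is not $2$-transitive, this set is indexed by the squares or by the non-squares of $\F_m$, and $2$ is a square. Thus $m\equiv7\pmod8$, and $W$ is a quadratic residue code of dimension $(m\pm1)/2$. Counting orbits on cosets gives $2^{(m-1)/2}\leq(\rho+1)|G|\leq em^2(m-1)/2$, so $m\in\{7,23\}$. If $m=7$ then $\delta\leq4$, and if $m=23$ then $G=\mg_{23}$. Both are contradictions.

So $m=2^n$, with $n\geq4$ by Lemma~\ref{l:rm}. Let $F\supseteq C$ be the preimage of $\Fix_{V/W}(S)$. If $F$ had a word $\alpha$ of weight $2$ then $\alpha+\alpha^g\in W$ would have weight $4$ for some $g\in S$. So Lemma~\ref{l:rm} applies to $F^\perp$, and $C$ lies in the extended Hamming code $U$. The coset graph of $U$ is $K_{m,m}$. By Lemma~\ref{l:super}, $t=2^{n-1}$, and $X$ is transitive on $U\setminus C$, of size $(2^{n-1}-1)|C|$. As $|X|=|C|\,2^n|H_i|$, the number $2^{n-1}-1$ divides $|H_i|$.

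Suppose $n\geq5$. Then $H_i\not\leq\GaL_1(2^n)$. For composite $n$, a primitive prime divisor of $2^{n-1}-1$ divides neither $|\Sp_n(2)|$ nor $|\GaL_{n/b}(2^b)|$ with $b\geq2$. So $H_i=\GL_n(2)$ by Proposition~\ref{p:groups}. Then $C=W$, and $G$ is transitive on the non-zero vectors of the $(n-1)$-dimensional space $U/C$. The normal $2$-subgroup $S$ acts trivially there, so the simple group $\GL_n(2)$ embeds in $\GL_{n-1}(2)$, which is absurd. Hence $n=4$, and $C$ has $256$ words and $\delta\geq6$. Such a code is equivalent to $\cN_{16}$ \cite{Sno}.
\end{proof}

\begin{lemma}\label{l:ctlin}
If $S=\PSL_n(r)$ with $n\geq3$, $r$ even and $(n,r)\neq(3,4)$, then $r=4$ and $C=\cU_n$. Conversely, $\cU_n$ is completely transitive with $\delta\geq5$.
\end{lemma}

\begin{proof}
Let $U^\perp$ be the span of the hyperplane complements. It does not contain $\one$, as $m$ is odd. By Lemma~\ref{l:elation} it is irreducible and lies in $W^\perp$. So $W\subseteq U$, and $C\subseteq U$ by Lemma~\ref{l:cosets}.

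If $r=2$ then $G=H=\GL_n(2)$, $C=W$ and $U$ is the Hamming code. Lemma~\ref{l:super} gives $t=2^{n-1}$, which is absurd as in the last proof. Let $r\geq4$. For any set of at most four points, some hyperplane misses the set and another meets it exactly once. So $\delta_U\geq5$. Lemma~\ref{l:vb} and the binary expansion of $m$ give $r=4$.

The hyperplane complements are now the Hermitian forms of rank $1$, so $U=\cU_n$. The map $\alpha\mapsto\sum_{\langle x\rangle\in\alpha}\bar x^Tx$ identifies $V/U$ with the space of Hermitian matrices, and the distance of $\alpha$ from $U$ is the rank of its image. Hermitian matrices of equal rank are congruent. So $\cU_n$ is completely transitive, with covering radius $n$.

We claim that $U$ is spanned by words of weight at most $7$. This holds for $\cU_3$: any four points of a longer word lie within distance $3$ of a codeword, and adding that codeword lowers the weight. It therefore suffices to show that $U$ is spanned by words supported in planes. Let $f$ be orthogonal to all such words, viewed as a function on $\F_4^n$ with $f(0)=0$. It is a Hermitian form on each $3$-dimensional subspace, so $f(x+y)+f(x)+f(y)$ is biadditive. Thus $f$ is a quadratic form over $\F_2$ invariant under $\F_4^\times$, that is, a Hermitian form. This proves the claim.

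If $C\neq U$ then $\rho\geq2n\geq8$ and $U=C\cup C_\rho$. So $C$ is closed under adding words of $U$ of weight at most $7$, and the claim gives $C=U$ after all.
\end{proof}

\begin{lemma}\label{l:ctsp}
$S$ is not $\Sp_{2n}(2)$ with $n\geq3$.
\end{lemma}

\begin{proof}
Otherwise $G=H$ and $C=W$. Here $M$ is the set of quadratic forms of one type with a given polar form. For $v\neq0$ let $M_v=\{\phi\in M\mid\phi(v)=0\}$. We show by induction that every non-zero submodule $D$ contains $\one$ if $n\geq2$, and contains all the $M_v$ if $n\geq3$ and $D\neq\langle\one\rangle$.

For $n=2$, average over a subgroup of order $5$ or $9$, as in Lemma~\ref{l:odd}. Let $n\geq3$ and $D\neq\langle\one\rangle$. The transvection with centre $v$ acts non-trivially on $D$ and fixes each form outside $M_v$. So $D$ has a non-zero word supported in $M_v$, and hence such a word fixed by $O_2(S_v)$. The orbits of $O_2(S_v)$ on $M_v$ correspond to the forms of the same type on $v^\perp/\langle v\rangle$, so $M_v\in D$ by induction. Finally $M_u+M_v+M_{u+v}=\one$ for distinct perpendicular $u$ and $v$.

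Thus $W^\perp$ contains the restrictions to $M$ of all affine functions on the affine space of the $2^{2n}$ forms of both types. Let $U\supseteq C$ be the dual of this space of functions. It is even, has no word of weight $2$, and has $2^{2n}$ cosets of each parity. Since $m<2^{2n}<\binom m2$, its covering radius is at least $3$ and $\delta_U=4$. This contradicts Lemma~\ref{l:super}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ct}]
The listed codes are completely transitive by Lemmas~\ref{l:qr} and~\ref{l:ctlin} and by \cite{BH,GHP,GP2}; for $\cQ_{11}$ and the shortened Golay code see \cite[Section~11.3]{BCN}.

Conversely, let $C$ be completely transitive with $\delta\geq5$. By Proposition~\ref{p:known}, Lemma~\ref{l:ctq} and \cite[Theorem~1.4]{GHP}, we may assume that $q=2$ and $|W|>2$. Bailey and Hawtin \cite[Theorem~1.3]{BH} show that $C$ is as in part 2 whenever $\soc(H)$ is $\PSL_3(4)$, $\alt_7$, $\PSL_2(r)$ with $23\leq r\equiv\pm1\pmod8$, $\PSU_3(r)$ with $r$ odd, of Ree type, a Mathieu group, $\HS$ or $\Co_3$. In all other cases $\soc(H)=S$, by Lemma~\ref{l:socles}.

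By Proposition~\ref{p:groups}(3) and Lemmas~\ref{l:ctaff}--\ref{l:ctsp}, only $S=\PSL_2(r)$ with $r\in\{7,9,17\}$ remains. Then $C$ is linear by Theorem~\ref{t:main}, and so is an extended binary quadratic residue code \cite{Mor}. Its parameters are $[8,4,4]$, $[10,5,4]$ or $[18,9,6]$. Only the last has $\delta\geq5$. It has covering radius $4$, while its dual has five non-zero weights. These two numbers are equal for a completely transitive linear code (see \cite{BRZ}), so this case does not occur.
\end{proof}

\end{document}
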